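\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\trd}{tr\,deg}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\chr}{char}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathscr{Q}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title[Geometries of rank at least three]{Combinatorial geometries of field extensions of transcendence degree at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}
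\keywords{Combinatorial geometry, full algebraic matroid, group configuration, reconstruction of fields.}
\subjclass[2020]{Primary 03C98, 51D20; Secondary 12F20, 05B35.}

\begin{document}

\begin{abstract}
We prove that a field extension of transcendence degree at least $3$ is determined by its algebraic combinatorial geometry, up to taking the perfect closure and the relative algebraic closure of the base field, and that all automorphisms of the geometry come from field automorphisms. Evans and Hrushovski, and then Gismatullin, proved this for transcendence degree at least $5$. The bound $3$ is best possible. In positive characteristic we also show that every embedding of one such geometry into another comes from an embedding of fields. This last statement fails in characteristic zero.
\end{abstract}

\maketitle

\section*{Introduction}

A field extension $K\subset L$ carries a combinatorial geometry $\GG(L/K)$, the full algebraic matroid, which records algebraic dependence over $K$ among the elements of $L$. The geometry does not change when $L$ is replaced by its perfect closure and $K$ by its relative algebraic closure there. We ask whether this is the only information that is lost.

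In \cite{EH2} Evans and Hrushovski, building on \cite{EH1}, gave a positive answer for algebraically closed $K$ and $L$ with $\trd_K L\geq5$. Gismatullin \cite[Theorem 4.2]{Gi} extended it to arbitrary fields under the same bound. As far as we know, the bound has not been lowered since. It is the one with which the theorem is quoted in \cite{BT} and applied to Milnor K-theory in \cite{To}. There are reconstruction theorems for function fields of smaller transcendence degree (see \cite{BT,CP}), but they take the multiplicative group modulo constants as additional input.

We prove the theorem for $\trd_K L\geq3$, for arbitrary fields of any characteristic (Theorem \ref{th:main}). The extension is uniformly interpretable in $\GG(L/K)$, every isomorphism of geometries is induced by an isomorphism of fields, and the latter is unique up to a power of Frobenius. Only the collinearity relation is used. Nothing of the kind holds in transcendence degree $2$, where the geometry is a single line. We also treat maps that are not surjective (Theorem \ref{th:emb}). In positive characteristic every embedding of geometries is induced by an embedding of fields. In characteristic zero this holds for embeddings that keep disjoint lines disjoint, but not for all embeddings.

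The number $5$ in \cite{EH2,Gi} is the rank of the configuration used there to recognize the quadruples of points generated by $x,y,x+y,x/y$. We replace it by a planar configuration of ten points. This configuration yields two one-dimensional groups, one of which acts by symmetries on the graph of the law of the other. A degeneration argument (Proposition \ref{prop:two}) shows that either the groups are isogenous, or they are the additive and multiplicative groups of one field structure. Several other ingredients are borrowed. The gluing of group configurations comes from \cite{EH1}. The use of these quadruples, the coding of field elements by tuples of points, and the recovery of a field from generically defined operations come from \cite{EH2}. The Galois descent to arbitrary fields comes from \cite{Gi}. Boege and Yashfe \cite{BY} recently related the additive and multiplicative groups inside algebraic matroids for a different purpose, by means of a configuration for the two-dimensional affine group.

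All fields lie in an algebraically closed field $\C$ of infinite transcendence degree over $L$. We write $\widehat F$ for the algebraic closure of $F$ in $\C$, we put $k=\widehat K$, and we let $p$ be the characteristic exponent (so $p=1$ in characteristic zero). For a tuple $\bar a$ of elements of $\C$, or of points of varieties over $k$, let $\cl{\bar a}=\widehat{K(\bar a)}$. \emph{Independent} means algebraically independent over $k$. The \emph{points} of $\GG(L/K)$ are the fields $\cl x$ with $x\in L\setminus k$, and the rank of a set of points is the transcendence degree over $k$ of their compositum. Thus $\GG(L/K)\subset\GG(\C/k)$. A set of rank at most $2$ is \emph{collinear}. For $A\neq B$, the \emph{line} $AB$ is the set of points collinear with $A$ and $B$. Two distinct lines have at most one common point, and may have none even when they are coplanar. As explained above, we may and do assume that \emph{$L$ is perfect and $K=L\cap k$}.

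Section \ref{s:prel} collects facts about one-dimensional groups. Section \ref{s:two} contains the dichotomy for two groups. In Section \ref{s:def} we deduce first-order definitions in rank three, and in Section \ref{s:rec} we reconstruct the field. For model theory we follow \cite{Ma}.

\section{Preliminaries}
\label{s:prel}

By a \emph{group} we mean a connected one-dimensional algebraic group over $k$. We recall some standard facts (see \cite[Section 3.1]{EH1}). A group $G$ is isomorphic to $\Ga$, to $\Gm$ or to an elliptic curve, and is written additively unless it is known to be $\Gm$. Being isogenous is an equivalence relation, and each of $\Ga$, $\Gm$ is alone in its class. The ring $\End(G)$ is an Ore domain, with skew field of fractions $\End(G)_0$. We have $\End(\Gm)_0=\Q$, and $\End(\Ga)$ consists of the additive polynomials $\sum c_iT^{p^i}$. If $G\not\cong\Ga$, then $G$ acquires no new endomorphisms over extensions of $k$.

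Nonzero endomorphisms act bijectively on
\[V_G=G(\C)/G(k),\]
so $V_G$ is a left vector space over $\End(G)_0$. We use the same letter for an element of $G(\C)$ and for its class. If $g$ lies in the span of $g_1,\dots,g_n$ in $V_G$, then $\cl g\subseteq\cl{g_1,\dots,g_n}$.

A \emph{quadrangle} is a tuple of points $(A_1,A_2,A_3;A_{12},A_{13},A_{23})$ such that $A_1,A_2,A_3$ are not collinear, $A_{ij}\in A_iA_j\setminus\{A_i,A_j\}$, and $A_{12},A_{13},A_{23}$ are collinear. The next lemma is the one-dimensional case of Hrushovski's group configuration theorem \cite[Section 2.1]{EH1}.

\begin{lemma}\label{lem:conf}
For every quadrangle in $\GG(\C/k)$ there are a group $H$ and $h_1,h_2,h_3\in H(\C)$ with $A_i=\cl{h_i}$ and $A_{ij}=\cl{h_i-h_j}$.
\end{lemma}

We call $H$ \emph{a group of the quadrangle}. The theorem is often stated over the algebraic closure of $k(\bar b)$, where $\bar b$ is independent from the six points (see \cite[Section 2.2]{BY}). The parameters can be removed as follows. Choose generators $x_i,x_{ij}$ of the points. Enlarging $\bar b$, assume that $H$ is $\Ga$, $\Gm$ or a smooth Weierstrass cubic with coefficients in $\bar b$, and that fixed formulas over $k$ witness that $x_i$ is algebraic over $\bar b,h_i$ and $x_{ij}$ over $\bar b,h_i-h_j$. The existence of such $h_i$ is a first-order condition on $(\bar b,\bar x)$. Since $\bar b$ is independent from $\bar x$ over the algebraically closed field $k$, the condition also holds for some $(\bar b_0,\bar x)$ with $\bar b_0$ in $k$. The resulting inclusions $A_i\subseteq\cl{h_i}$ and $A_{ij}\subseteq\cl{h_i-h_j}$ are equalities, because $\dim H=1$.

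The following is a form of \cite[Theorem 2.2.2]{EH1}. We include the usual proof, which works over any algebraically closed base field.

\begin{lemma}\label{lem:uniq}
Let $G,H$ be groups, let $g_1,g_2\in G(\C)$ be independent generics, and let $h_1,h_2\in H(\C)$ satisfy $\cl{h_i}=\cl{g_i}$ and $\cl{h_1+h_2}=\cl{g_1+g_2}$. Then $G$ and $H$ are isogenous. For every isogeny $\theta\colon G\to H$ there is a nonzero $\lambda\in\End(H)_0$ such that $h_i=\lambda\theta(g_i)$ in $V_H$ for $i=1,2$.
\end{lemma}
\begin{proof}
The loci $C_1,C_2,C_3\subset G\times H$ of $(g_1,h_1)$, $(g_2,h_2)$ and their sum are irreducible curves over $k$. By independence $C_1+C_2\subseteq C_3$, so $C_1+c=C_3$ for all $c\in C_2$, and symmetrically. Hence the three curves have the same stabilizer $S$, and it contains $C_1-C_1$ and $C_2-C_2$. It follows that $S$ is a connected one-dimensional subgroup and that $C_1,C_2$ are translates of $S$ by $k$-points. As $S$ projects onto both factors, $G$ and $H$ are isogenous.

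The quotient of $H\times H$ by $(\theta\times\mathrm{id})(S)$ is isogenous to $H$. So some nonzero homomorphism $(u,v)\mapsto\alpha(u)-\beta(v)$ from $H\times H$ to $H$ vanishes on this subgroup. The subgroup projects onto both factors, so $\alpha,\beta\neq0$. Take $\lambda=\beta^{-1}\alpha$.
\end{proof}

\begin{lemma}\label{lem:both}
Let $z,z'\in\C\setminus k$ be proportional both in $V_{\Gm}$ and in $V_{\Ga}$. Then $z'=cz^{p^n}$ for some $c\in k^\times$ and $n\in\Z$.
\end{lemma}
\begin{proof}
By the first assumption $z=w^N$ and $z'=c_0w^M$ for some $w\in\C\setminus k$, $c_0\in k^\times$ and nonzero integers $M,N$. By the second, $\alpha(w^N)-\beta(c_0w^M)\in k$ for some nonzero additive polynomials $\alpha,\beta$. The powers of $w$ must cancel, so $p^iN=p^jM$ for some $i,j$. The claim follows with $n=i-j$.
\end{proof}

The next lemma is the descent argument of \cite[Lemma 3.3]{Gi}.

\begin{lemma}\label{lem:desc}
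Let $L_0\supseteq K$ be any field, and let $M\subseteq\widehat{L_0}$ be a subfield stable under $\aut(\widehat{L_0}/L_0)$. Then $M$ is algebraic over $M\cap L_0$. In particular:
\begin{enumerate}
\item[(i)] a point of $\GG(\widehat L/k)$ fixed by $\aut(\widehat L/L)$ belongs to $\GG(L/K)$;
\item[(ii)] two lines of $\GG(L/K)$ that meet in $\GG(\C/k)$ meet in $\GG(L/K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $c\in M$, all roots of the minimal polynomial of $c$ over $L_0$ lie in $M$, and hence so do its coefficients.
\end{proof}

\begin{lemma}\label{lem:skew}
If $x,y,w$ are independent, then $\cl{x,y/w}\cap\cl{x-y,x/w}=k$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:desc} it suffices to show that every $f\in k(x,y,w)$ lying in the intersection is constant. The field $k(x,y,w)$ is purely transcendental over each of $k(x,y/w)$ and $k(x-y,x/w)$, so $f$ belongs to both. Thus, for all $\lambda,\mu\in k^\times$, the function $f$ is invariant under the linear maps
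\[\sigma(x,y,w)=(x,\lambda y,\lambda w),\qquad \rho(x,y,w)=(\mu x,\,y+(\mu-1)x,\,\mu w).\]
Their commutator $\sigma\rho\sigma^{-1}\rho^{-1}$ fixes $x$ and $w$ and adds $(\lambda-1)(\mu-1)\mu^{-1}x$ to $y$. As $k$ is infinite, $f\in k(x,w)$. Hence $f$ lies in $\cl{x,w}\cap\cl{x,y/w}=\cl x$ and in $\cl{x,w}\cap\cl{x-y,x/w}=\cl{x/w}$. Therefore $f\in k$.
\end{proof}

\section{Two groups on a line}
\label{s:two}

In this section we work in $\GG(\C/k)$. We use the following consequence of Abhyankar's inequality.

\begin{enumerate}
\item[($*$)] Let $M$ be algebraically closed of transcendence degree $1$ over $k$. A nontrivial valuation of $M$ that is trivial on $k$ has residue field $k$, and its value group is a one-dimensional vector space over $\Q$.
\end{enumerate}

\begin{proposition}\label{prop:two}
Let $G,H$ be groups, let $g_1,g_2\in G(\C)$ be independent generics, and put $g_3=g_1-g_2$. Suppose that $h_1,h_2,h_3\in H(\C)$ satisfy
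\[\cl{h_i}=\cl{g_i}\quad(i=1,2,3),\qquad \cl{h_1-h_2}=\cl{h_1-h_3}=:D.\]
Then one of the following holds.
\begin{enumerate}
\item[(a)] $G$ and $H$ are isogenous, and $h_3$ lies in the span of $h_1,h_2$ in $V_H$.
\item[(b)] $G\cong\Ga$, $H\cong\Gm$, and for some independent $x,y\in\C$
\[\bigl(\cl{g_1},\cl{g_2},\cl{g_3},D\bigr)=\bigl(\cl x,\cl y,\cl{x-y},\cl{x/y}\bigr).\]
\end{enumerate}
\end{proposition}

\begin{proof}
Take $e\in H(\C)$ generic over $\cl{g_1,g_2}$ and put $k_1=\cl e$. The point $h_1$ is generic over $\cl{e,h_1-h_2}$. So there is an automorphism $\tau$ of $\C$ that fixes $\cl{e,h_1-h_2}$ pointwise and sends $h_1$ to $h_1+e$. Then $\tau h_i=h_i+e$ for $i=1,2,3$.

Consequently $\tau g_i$ is interalgebraic with $g_i$ over $k_1$, and $\tau g_3=\tau g_1-\tau g_2$. By Lemma \ref{lem:uniq} over $k_1$ there is a nonzero $\lambda\in\End_{k_1}(G)_0$ such that
\begin{equation}\label{e:lambda}
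\tau g_i=\lambda g_i\quad\text{in } G(\C)/G(k_1),\qquad i=1,2,3.
\end{equation}
As $\tau$ fixes $k_1$, it acts linearly on this space. Thus $\tau^mg_i=\lambda^mg_i$ for all $m\geq1$.

\begin{claim}
If $\lambda^m\in\End(G)_0$ for some $m\geq1$ that is nonzero in $\End(H)$, then (a) holds.
\end{claim}

Indeed, write $\lambda^m=\beta^{-1}\alpha$ with nonzero $\alpha,\beta\in\End(G)$, defined over $k$. Then $d_i=\beta(\tau^mg_i)-\alpha(g_i)\in G(k_1)$. We have
\[\cl{\alpha(g_i)}=\cl{h_i},\qquad\cl{\alpha(g_i)+d_i}=\cl{\tau^mh_i}=\cl{h_i+me}.\]
These two points differ because $me$ is generic over $h_i$. So $d_i\notin G(k)$, and $\cl{d_i}=k_1=\cl{me}$. Apply Lemma \ref{lem:uniq} over $k$ to $(\alpha(g_i),d_i)$ and $(h_i,me)$. It gives an isogeny $\theta\colon G\to H$, which we may take to be the same for all $i$, such that $h_i$ is a nonzero multiple of $\theta\alpha(g_i)$ in $V_H$. Since $\theta\alpha(g_3)=\theta\alpha(g_1)-\theta\alpha(g_2)$, the Claim follows.

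If $G\not\cong\Ga$, the Claim applies with $m=1$. So assume $G=\Ga$. Then (\ref{e:lambda}) says that there are nonzero additive polynomials $\alpha,\beta$ over $k_1$ with
\begin{equation}\label{e:rel}
\alpha(g_i)-\beta(\tau g_i)\in k_1,\qquad i=1,2,3.
\end{equation}
In the first three cases below we write $g=g_1$ and $h=h_1$.

\smallskip
\emph{Case 1: $H$ is an elliptic curve.} The element $\tau g$ is transcendental over $\cl h$. Take a valuation $v$ of $\C$ that is trivial on $\cl h$ and has $v(\tau g)<0$. Since $H$ is complete, reduction at $v$ is a homomorphism defined on all of $H(\C)$. By ($*$) applied to $\cl{\tau g}=\cl{h+e}$, the point $h+e$ reduces to a $k$-point, while $h$ reduces to itself. So $e$ reduces to a point outside $H(k)$, and ($*$) shows that $v$ is trivial on $k_1$. Then $v(\beta(\tau g))<0\leq v(\alpha(g))$, which contradicts (\ref{e:rel}). This case does not occur.

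\smallskip
\emph{Case 2: $H=\Ga$ and $p>1$.} The automorphism $\tau^p$ fixes $k_1(h)$ pointwise, and $g$ is algebraic over this field. So $\tau^Ng=g$, and hence $\lambda^N=1$, for some $N\geq1$. Write $N=p^sm$ with $p\nmid m$. In a skew field of characteristic $p$ we have $(\lambda^m-1)^{p^s}=\lambda^N-1=0$. Thus $\lambda^m=1$, and the Claim applies.

\smallskip
\emph{Case 3: $H=\Ga$ and $p=1$.} Now $\lambda\in k_1^\times$ and $\tau g-\lambda g\in k_1$. Let $\partial$ be the $k_1$-derivation of $\cl{e,h}$ with $\partial h=1$. By its uniqueness it commutes with $\tau$. So $f=\partial g$ is a nonzero element of $\cl h$ with $\tau f=\lambda f$. Suppose $f\notin k$. Then $\cl f=\cl h$ and $\cl{\lambda f}=\cl{h+e}$, so $\lambda\notin k$ and $\cl\lambda=\cl e$. Lemma \ref{lem:uniq} would make $\Gm$ isogenous to $\Ga$. Hence $f\in k$, so $\lambda=1$, and the Claim applies.

\smallskip
\emph{Case 4: $H=\Gm$.} We show that (b) holds. Fix $i$ and write $g=g_i$, $h=h_i$, so that $\tau h=eh$. The idea is to let $e$ tend to $0$ in (\ref{e:rel}).

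Take a valuation $v$ of $\C$ that is trivial on $\cl h$ and has $v(e)>0$. By ($*$), both $k_1$ and $\cl{eh}$ have residue field $k$ and value group $\Q\,v(e)$. Since $\tau g\in\cl{eh}\setminus k$, there are $c\in k$ and a nonzero $r\in\Q$ with $v(\tau g-c)=r\,v(e)$. Choose rational powers $e^r\in k_1$ and $h^r\in\cl h$. The element $(\tau g-c)/(e^rh^r)$ lies in $\cl{eh}$ and has value $0$, so its residue is some $\gamma\in k^\times$. Therefore $u=(\tau g-c)/e^r$ has residue $\gamma h^r$.

Put $\beta_1(T)=\beta(e^rT)$. By (\ref{e:rel}),
\[\alpha(g)-\beta_1(u)=d\qquad\text{for some }d\in k_1.\]
Among $d$ and the coefficients of $\alpha$ and $\beta_1$ choose one of least value. Divide by it and take residues. We obtain
\[\bar\alpha(g)-\bar\beta(\gamma h^r)=\bar d,\]
where $\bar\alpha,\bar\beta$ are additive polynomials over $k$, $\bar d\in k$, and not all three are zero. As $g$ and $h^r$ are transcendental over $k$, both $\bar\alpha$ and $\bar\beta$ are nonzero.

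We have shown that each $g_i$ is proportional in $V_{\Ga}$ to some $x_i=h_i^{r_i}$ with $r_i\in\Q^\times$. Since $g_3=g_1-g_2$, there are additive polynomials $\alpha_i$ over $k$, not all zero, such that
\begin{equation}\label{e:three}
\alpha_1(x_1)+\alpha_2(x_2)+\alpha_3(x_3)\in k.
\end{equation}
Choose $N\geq1$ such that all $n_i=Nr_i$ are integers and $x_i^N=h_i^{n_i}$, and choose $w$ with $w^N=h_1$. Since $h_i/h_1$ lies in the algebraically closed field $D$, we have $x_i\in D^\times w^{n_i}$. Moreover $w$ is transcendental over $D$. So (\ref{e:three}) is an identity of Laurent polynomials in $w$ over $D$. Each $\alpha_i(x_i)$ has no constant term and contributes at most one of its monomials to each power of $w$.

Consider a power $w^n$ to which some monomial contributes. We get
\[y_1+y_2+y_3=0,\qquad y_i=a_ix_i^{p^{m_i}}\in Dw^n,\]
with $a_i\in k$ not all zero. Any two of the $x_i$ are independent, so all $a_i$ are nonzero. Put $x=y_1$ and $y=-y_2$. Then $x,y,x-y$ generate the points $\cl{g_1},\cl{g_2},\cl{g_3}$, and $x/y\in D\setminus k$. This is (b).
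\end{proof}

\section{First-order definitions in rank three}
\label{s:def}

From now on $\trd_KL\geq3$. All formulas are in the language whose only relation is collinearity of three points. For independent $t,z\in\C$ put
\[q(t,z)=\bigl(\cl{tz},\ \cl z,\ \cl{(t-1)z},\ \cl t\bigr),\]
and let $\LL_\C$ be the set of all these quadruples. Thus $q(x/y,y)=(\cl x,\cl y,\cl{x-y},\cl{x/y})$, and $\LL_\C$ is the set $\LL$ of \cite{EH2} for the extension $k\subset\C$. The first lemma is an analogue for $q$ of \cite[Lemma 2.5]{EH2} and of its use in \cite{Gi}.

\begin{lemma}\label{lem:rigid}
\begin{enumerate}
\item[(i)] $q(t,z)=q(t',z')$ if and only if $t'=t^{p^n}$ and $z'=cz^{p^n}$ for some $n\in\Z$ and $c\in k^\times$. In particular, $t$ is determined by $z$ and $q(t,z)$.
\item[(ii)] If $q(t,z)$ consists of points of $\GG(L/K)$, then $t\in L$, and $\cl{bz}\in\GG(L/K)$ for every $b\in L$ with $bz\notin k$.
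\end{enumerate}
\end{lemma}
\begin{proof}
(i) The condition is clearly sufficient. Conversely, apply Lemma \ref{lem:uniq} to $(t,z)$, $(t',z')$ in $\Gm$, and to $(tz,-z)$, $(t'z',-z')$ in $\Ga$. By Lemma \ref{lem:both} we get $z'=cz^{p^n}$. Using the sufficiency, we may now assume $z'=z$. Apply Lemma \ref{lem:uniq} in $\Gm$ to $(t,z)$, $(t',z)$ and to $(t-1,z)$, $(t'-1,z)$. In both cases $\lambda=1$, so $t'/t$ and $(t'-1)/(t-1)$ lie in $k$. This forces $t'=t$.

(ii) We have $t,z\in\widehat L$. For $\sigma\in\aut(\widehat L/L)$ we have $q(\sigma t,\sigma z)=q(t,z)$, so $\sigma t=t^{p^n}$ and $\sigma z=cz^{p^n}$. The $\sigma$-orbit of $t$ is finite and $t\notin k$, so $p^n=1$. Hence $t\in L$, as $L$ is perfect. Also $\sigma$ fixes the point $\cl{bz}$, and Lemma \ref{lem:desc}(i) applies.
\end{proof}

A \emph{frame} is a tuple of points $(X_1,X_2,X_3,D,Z,Y_1,Y_2,Y_3,W_1,W_2)$ such that:
\begin{itemize}
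\item $X_1,X_2,X_3,D$ are distinct and collinear, and $Z$ is not on their line;
\item $Y_i\in X_iZ\setminus\{X_i,Z\}$ for $i=1,2,3$, and $D,Y_1,Y_2,Y_3$ are collinear;
\item $W_i\in X_iZ\setminus\{X_i,Z\}$ for $i=1,2$, and $X_3,W_1,W_2$ are collinear.
\end{itemize}
Its \emph{first} and \emph{second quadrangles} are
\[(X_1,X_2,Z;X_3,W_1,W_2)\qquad\text{and}\qquad(X_1,X_2,Z;D,Y_1,Y_2).\]
For independent $x,y,w$, the \emph{standard frame} of $x,y,w$ consists of the points generated by
\[x,\quad y,\quad x-y,\quad \frac xy,\quad w,\quad \frac xw,\quad \frac yw,\quad \frac{x-y}w,\quad x-w,\quad y-w.\]
Its two quadrangles have groups $\Ga$ and $\Gm$. By Lemma \ref{lem:skew}, its lines $X_1Y_2$ and $X_3Y_1$ are disjoint.

\begin{proposition}\label{prop:frame}
Consider a frame in $\GG(\C/k)$, and let $G$ and $H$ be groups of its first and second quadrangles. If $(X_1,X_2,X_3,D)\notin\LL_\C$, then $G$ and $H$ are isogenous and the lines $X_1Y_2$ and $X_3Y_1$ meet.
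\end{proposition}
\begin{proof}
There are $g_1,g_2\in G(\C)$ with $X_1=\cl{g_1}$, $X_2=\cl{g_2}$ and $X_3=\cl{g_1-g_2}$. There are also $h_0,h_1,h_2\in H(\C)$ with
\begin{equation}\label{e:h}
Z=\cl{h_0},\quad X_i=\cl{h_i},\quad Y_i=\cl{h_i-h_0}\quad(i=1,2),\qquad D=\cl{h_1-h_2}.
\end{equation}
The tuple $(X_1,X_3,Z;D,Y_1,Y_3)$ is a quadrangle as well. Lemma \ref{lem:conf} gives a group $H'$ and elements $h_0',h_1',h_3'$ satisfying the analogue of (\ref{e:h}), with the index $3$ in place of $2$.

Apply Lemma \ref{lem:uniq} to $(h_1',-h_0')$ and $(h_1,-h_0)$. It gives an isogeny $\alpha\colon H'\to H$ and a nonzero $\beta\in\End(H)$ such that $\alpha(h_i')=\beta(h_i)$ in $V_H$ for $i=0,1$. Replace $h_i$ by $\beta(h_i)$ for $i=0,1,2$, which preserves (\ref{e:h}), and put $h_3=\alpha(h_3')$. Then $X_3=\cl{h_3}$ and $D=\cl{h_1-h_3}$, so Proposition \ref{prop:two} applies.

Alternative (b) is excluded by assumption. So $G$ and $H$ are isogenous, and $h_3$ lies in the span of $h_1,h_2$. The two-dimensional subspaces of $V_H$ spanned by $h_1,h_2-h_0$ and by $h_3,h_1-h_0$ therefore both lie in the span of $h_0,h_1,h_2$. They share a nonzero vector $h$, and $\cl h$ is a common point of $X_1Y_2$ and $X_3Y_1$.
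\end{proof}

Let $\psi(X_1,X_2,X_3,D)$ be the formula saying that $(X_1,X_2,X_3,D)$ extends to a frame in which the lines $X_1Y_2$ and $X_3Y_1$ have no common point.

\begin{theorem}\label{th:psi}
The formula $\psi$ defines in $\GG(L/K)$ the set $\LL_\C\cap\GG(L/K)^4$.
\end{theorem}
\begin{proof}
A frame witnessing $\psi$ in $\GG(L/K)$ is a frame in $\GG(\C/k)$, and by Lemma \ref{lem:desc}(ii) its two lines remain disjoint there. So the quadruple lies in $\LL_\C$ by Proposition \ref{prop:frame}.

Conversely, let $q(t,z)$ consist of points of $\GG(L/K)$. Then $t\in L$ by Lemma \ref{lem:rigid}(ii). Choose $b\in L\setminus\cl{t,z}$. Each point of the standard frame of $tz,z,bz$ has the form $\cl c$ or $\cl{cz}$ with $c\in L$. By the same lemma this frame lies in $\GG(L/K)$, and it witnesses $\psi$.
\end{proof}

Next we express that two quadruples can be written with the same $z$. For $u=(X_1,X_2,X_3,D)$ and $u'=(X_1',X_2',X_3',D')$, let $\chi(u,u')$ say that
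\begin{itemize}
\item $X_2=X_2'$, and $X_2,D,D'$ are not collinear;
\item the line $X_1X_1'$ meets both $DD'$ and $X_3X_3'$.
\end{itemize}
By Lemma \ref{lem:desc}(ii), it does not matter whether $\chi$ is evaluated in $\GG(L/K)$ or in $\GG(\C/k)$.

\begin{lemma}\label{lem:sync}
Let $u=q(s,z)$ and $u'\in\LL_\C$. Then $\chi(u,u')$ holds if and only if $u'=q(t,z)$ for some $t$ such that $s,t,z$ are independent.
\end{lemma}
\begin{proof}
If $u'=q(t,z)$ with $s,t,z$ independent, the required common points are $\cl{s/t}$ and $\cl{(s-t)z}$.

Conversely, assume $\chi(u,u')$ and write $u'=q(t,z')$. Then $\cl{z'}=\cl z$, and $s,t,z$ are independent. Let $P$ be the common point of $X_1X_1'$ and $DD'$. Neither $X_1$ nor $X_1'$ lies on $DD'$, so
\[\bigl(\cl{sz},\cl{tz'},\cl z;\ P,\cl s,\cl t\bigr)\]
is a quadrangle. Take $H,h_1,h_2,h_3$ as in Lemma \ref{lem:conf}. Apply Lemma \ref{lem:uniq} to $(h_1,-h_3)$, $(sz,1/z)$ and to $(h_2,-h_3)$, $(tz',1/z')$. For an isogeny $\theta\colon H\to\Gm$, both $z$ and $z'$ are then proportional to $\theta(h_3)$ in $V_{\Gm}$.

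In the same way, the common point $P'$ of $X_1X_1'$ and $X_3X_3'$ gives a quadrangle
\[\bigl(\cl{sz},\cl{tz'},\cl z;\ P',\cl{sz-z},\cl{tz'-z'}\bigr).\]
Comparing it with the pairs $(sz,-z)$ and $(tz',-z')$ in $\Ga$, we see that $z$ and $z'$ are proportional in $V_{\Ga}$. By Lemma \ref{lem:both}, $z'=cz^{p^n}$, and so $u'=q(t^{p^{-n}},z)$.
\end{proof}

\section{Reconstruction of the field and corollaries}
\label{s:rec}

For fixed $z$, the quadruple $q(t,z)$ serves as a code for $t$. Two operations can be carried out on codes without leaving the plane.

\begin{lemma}\label{lem:ops}
The quadruple $q(1-t,z)$ is obtained from $q(t,z)$ by exchanging the first and third points. If $s,t,z$ are independent, then $q(s/t,z)$ is obtained from $q(s,z)$ and $q(t,z)$ by a fixed sequence of intersections of pairs of distinct lines.
\end{lemma}
\begin{proof}
The first statement is immediate. For the second, we have in turn
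\begin{align*}
\cl{s/t}&=\cl{s,\,t}\cap\cl{sz,\,tz},\\
\cl{(s-t)z}&=\cl{sz,\,tz}\cap\cl{(s-1)z,\,(t-1)z},\\
\cl{sz/t}&=\cl{s/t,\,z}\cap\cl{sz,\,t},\\
\cl{(s/t-1)z}&=\cl{s/t,\,z}\cap\cl{(s-t)z,\,t}.
\end{align*}
In each row the point lies on both lines. The lines are distinct because together they generate $\cl{s,t,z}$.
\end{proof}

These two operations determine the field.

\begin{lemma}\label{lem:chunk}
Let $E$ be an infinite, relatively algebraically closed subfield of $L$ with $\trd_EL\geq2$. Put $U=L\setminus E$ and
\[\Delta=\{(s,t,s/t)\colon s,t\in U\text{ are algebraically independent over }E\}.\]
\begin{enumerate}
\item[(i)] The field $L$, together with the inclusion $U\to L$, is interpretable in $(U,\Delta,t\mapsto1-t)$ by formulas that do not depend on $E$ and $L$.
\item[(ii)] Let $M$ be a field. Suppose that $f\colon U\to M^\times$ satisfies $f(1-t)=1-f(t)$ for $t\in U$, and $f(r)=f(s)/f(t)$ for $(s,t,r)\in\Delta$. Then $f$ extends to a field embedding $\sigma\colon L\to M$.
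\end{enumerate}
\end{lemma}
\begin{proof}
We prove both parts together, in three steps.

\emph{Division inside $U$.} For $s,t,r\in U$, we have $r=s/t$ if and only if either $(s,t,r)\in\Delta$, or there are $w,s',t'\in U$ with
\[(s',w,s),\ (t',w,t),\ (s',t',r)\in\Delta.\]
Indeed, suppose that $s,t$ are dependent over $E$ and $s/t\in U$. Take $w$ transcendental over $E(s)$, and put $s'=sw$, $t'=tw$. Then $s$ and $t$ are algebraic over $E(s/t)=E(s'/t')$, so $s',t'$ are independent over $E$. Thus the relation $r=s/t$ on $U$ is definable, and $f$ respects it.

\emph{The multiplicative group.} The subgroup $E^\times$ has infinite index in $L^\times$, so we can always avoid finitely many of its cosets. Hence any $a,b\in L^\times$ can be written as $a=s/t$ and $b=t/r$ with $s,t,r\in U$, and then $ab=s/r$. For $s,t,s',t'\in U$, we have $s/t=s'/t'$ if and only if there are $w,w'\in U$ with
\[sw=s'w'\in U,\qquad tw=t'w'\in U.\]
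To find them, choose $w$ such that $w$, $sw$, $tw$ and $w'=sw/s'$ lie outside $E$. By the first step, the group $L^\times$ is therefore interpreted as a quotient of $U^2$, with $U\to L^\times$ definable. For the same reason $\sigma(s/t)=f(s)/f(t)$ is a well-defined homomorphism $L^\times\to M^\times$ extending $f$.

\emph{Subtraction.} Let $a,b\in L^\times$ be distinct. If $b/a\in U$, then $a-b=a(1-b/a)$. Otherwise take $w\in L\setminus Ea$. Then $w/a$, $w/b$ and $(b-w)/(a-w)$ lie in $U$, and
\[a-b=(a-w)-(b-w)\]
involves only subtractions of the first kind. So subtraction of distinct elements of $L^\times$ is definable, and $\sigma(a-b)=\sigma(a)-\sigma(b)$. Since $-1=(b-a)/(a-b)$, the element $-1$ is definable and $\sigma(-1)=-1$. Adjoining $0$ completes the proof of both parts.
\end{proof}

Let $K'\subset L'$ be a second extension, with $L'$ perfect and $K'$ relatively algebraically closed in $L'$. We use primes for the objects attached to it, and $\cl{\cdot}$ on both sides. An \emph{embedding} $\GG(L/K)\to\GG(L'/K')$ is an injective map such that three points are collinear if and only if their images are. Every rank-preserving map is an embedding. An embedding sends distinct lines into distinct lines, so it commutes with the intersections in Lemma \ref{lem:ops}. A field embedding $\sigma\colon L\to L'$ \emph{induces} $F$ if $\sigma^{-1}(K')=K$ and $F(\cl x)=\cl{\sigma x}$ for all $x\in L\setminus K$.

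\begin{theorem}\label{th:emb}
Let $\trd_KL\geq3$, and let $F\colon\GG(L/K)\to\GG(L'/K')$ be an embedding. Assume that $\chr L>0$, or that $F$ sends disjoint lines into disjoint lines. Then $F$ is induced by a field embedding $\sigma\colon L\to L'$, which is unique up to composition with a map $x\mapsto x^{p^n}$, $n\in\Z$.
\end{theorem}
\begin{proof}
\emph{Step 1: $F(q(t,z))\in\LL_{\C'}$ for all independent $t,z\in L$.} Choose $w\in L\setminus\cl{t,z}$. The image under $F$ of the standard frame of $tz,z,w$ is a frame. If $F$ sends disjoint lines into disjoint lines, we conclude by Lemma \ref{lem:desc}(ii) and Proposition \ref{prop:frame}.

Suppose instead that $\chr L=p>1$. For a quadrangle with $H,h_1,h_2,h_3$ as in Lemma \ref{lem:conf}, put $P_n=\cl{h_1-nh_2}$ and $R_n=\cl{h_1-nh_2-h_3}$. These points are obtained from the quadrangle by intersecting distinct lines:
\[P_0=A_1,\qquad R_n=P_nA_3\cap A_{13}A_2,\qquad P_{n+1}=R_nA_{23}\cap A_1A_2.\]
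Moreover $P_p=P_0$ if and only if $p$ annihilates $H$. For the two quadrangles of our standard frame, all these points lie in $\GG(L/K)$, and $P_p=P_0$ holds for the first but not for the second. Since $F$ commutes with the construction, the same is true of the image frame. So $p$ annihilates a group of its first quadrangle but not a group of its second. These groups are not isogenous, and Proposition \ref{prop:frame} applies again.

\emph{Step 2: existence.} Fix independent $a,z\in L$ and write $F(q(a,z))=q(a',z')$. Put $E=L\cap\cl z$ and $U=L\setminus E$. For $t\in U$, choose $b\in L$ outside $\cl{a,z}\cup\cl{t,z}$. This is possible because $L$ is not a union of two proper subfields. The formula $\chi$ holds for the pair $q(a,z),q(b,z)$ and for the pair $q(b,z),q(t,z)$, hence also for their images. By Step 1 and two applications of Lemma \ref{lem:sync},
\[F(q(t,z))=q(f(t),z')\]
for some $f(t)$. By Lemma \ref{lem:rigid}, $f(t)$ is unique and lies in $L'$.

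If $s,t,z$ are independent, then so are $f(s),f(t),z'$. Lemma \ref{lem:ops}, applied on both sides, shows that $f$ satisfies the hypotheses of Lemma \ref{lem:chunk}(ii). So $f$ extends to a field embedding $\sigma\colon L\to L'$. Comparing fourth coordinates gives $F(\cl t)=\cl{\sigma t}$ for $t\in U$.

Now take $u,w\in L$ with $z,u,w$ independent. For $t\in E\setminus K$, the elements $u,tu,w,tw$ lie in $U$, and $\cl t$ is the intersection of the distinct lines $\cl{u,tu}$ and $\cl{w,tw}$. The element $\sigma t$ lies in both $\cl{\sigma u,\sigma(tu)}$ and $\cl{\sigma w,\sigma(tw)}$. It is not in $k'$, since $\cl{\sigma u}\neq\cl{\sigma(tu)}$. Hence $F(\cl t)=\cl{\sigma t}$.

For $c\in K^\times$ we have $\cl{cu}=\cl u$, so $\sigma c\in\cl{\sigma u}$. Likewise $\sigma c\in\cl{\sigma w}$. Therefore $\sigma c\in k'\cap L'=K'$, and $\sigma$ induces $F$.

\emph{Step 3: uniqueness.} If $\sigma_1$ also induces $F$, then $q(\sigma_1t,\sigma_1z)=q(\sigma t,\sigma z)$ for all $t\in U$. By Lemma \ref{lem:rigid}(i), $\sigma_1t=(\sigma t)^{p^n}$, where $p^n$ is determined by $\sigma_1z$ and $\sigma z$ alone. Since $U$ generates $L$, we are done.
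\end{proof}

We can now prove the main theorem. For an arbitrary extension, it applies after the normalization made in the Introduction.

\begin{theorem}\label{th:main}
Let $K\subset L$ and $K'\subset L'$ be field extensions, with $L,L'$ perfect and $K,K'$ relatively algebraically closed in them. Assume that $\trd_KL\geq3$.
\begin{enumerate}
\item[(i)] The pair $(L,K)$, together with the map $x\mapsto\cl x$, is interpretable in $\GG(L/K)$ using collinearity alone. The formulas do not depend on $K$, $L$ or the characteristic, and any quadruple satisfying $\psi$ can serve as the parameter.
\item[(ii)] Every bijection $F\colon\GG(L/K)\to\GG(L'/K')$ that preserves collinearity in both directions is induced by a field isomorphism $\sigma\colon L\to L'$ with $\sigma(K)=K'$. In particular, the two geometries are isomorphic if and only if the two extensions are.
\item[(iii)] The natural homomorphism from the group of automorphisms of $L$ that preserve $K$ setwise to $\aut(\GG(L/K))$ is surjective. Its kernel is trivial in characteristic zero. Otherwise it is infinite cyclic, generated by Frobenius.
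\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $u_0$ satisfy $\psi$. By Theorem \ref{th:psi}, $u_0=q(a,z)$ for some $a,z$. Put $E=L\cap\cl z$ and $U=L\setminus E$. Since $\cl z$ is a point of $\GG(L/K)$, we have $\widehat E=\cl z$, and $E$ satisfies the hypotheses of Lemma \ref{lem:chunk}. By Lemma \ref{lem:rigid}, the map $t\mapsto q(t,z)$ is a bijection from $U$ onto the set $T$ of all quadruples in $\GG(L/K)$ of the form $q(t,z)$, $t\in\C\setminus\cl z$.

The set $T$ is defined by
\[\psi(u)\ \wedge\ \exists u'\,\bigl(\psi(u')\wedge\chi(u_0,u')\wedge\chi(u',u)\bigr).\]
Indeed, this formula implies $u\in T$ by Theorem \ref{th:psi} and Lemma \ref{lem:sync}. Conversely, for $u=q(t,z)$ we can take $u'=q(b,z)$ with $b\in L\setminus(\cl{a,z}\cup\cl{t,z})$.

By Lemma \ref{lem:ops}, the relation $\Delta$ and the map $t\mapsto1-t$ are definable on $T$. So Lemma \ref{lem:chunk}(i) interprets $L$. An element $c\in L^\times$ lies in $K$ if and only if $ct\in U$ and $\cl{ct}=\cl t$ for all $t\in U$. Finally, $\cl t$ is the fourth coordinate of $q(t,z)$ for $t\in U$, and it is the second coordinate of $u_0$ for $t\in E\setminus K$.

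(ii) The geometry $\GG(L'/K')$ has three noncollinear points, so $\trd_{K'}L'\geq3$. Both $F$ and $F^{-1}$ send disjoint lines to disjoint lines. By Theorem \ref{th:emb} they are induced by field embeddings $\sigma$ and $\rho$. The composite $\sigma\rho$ induces the identity, so it is a power of Frobenius, which is bijective on $L'$. Hence $\sigma$ is an isomorphism, and $\sigma(K)=K'$.

(iii) This follows from (ii) and the uniqueness in Theorem \ref{th:emb}.
\end{proof}

The first part of the next corollary extends \cite[Theorem 4.1]{Gi} to transcendence degrees $3$ and $4$.

\begin{corollary}
Let $\trd_KL\geq3$.
\begin{enumerate}
\item[(i)] For fixed $f_1,\dots,f_n\in\Z[X^{\pm1},Y^{\pm1}]$ with $f_i(x,y)\notin K$ for independent $x,y$, the set
\[\bigl\{(\cl{f_1(x,y)},\dots,\cl{f_n(x,y)})\colon x,y\in L\text{ independent}\bigr\}\]
is definable without parameters in $\GG(L/K)$. This covers the sets $\LL$, $\LL'$ and $\J$ of \cite{EH2,Gi}.
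\item[(ii)] If $\GG(L/K)$ and $\GG(L'/K')$ are elementarily equivalent, then so are the pairs of fields $(L,K)$ and $(L',K')$.
\end{enumerate}
\end{corollary}
\begin{proof}
Translate the relevant formulas through the interpretation of Theorem \ref{th:main}(i), and quantify over the parameter $u_0$ satisfying $\psi$.
\end{proof}

Neither the bound in Theorem \ref{th:main} nor the hypothesis in Theorem \ref{th:emb} can be dropped. The geometries $\GG(\Q(x,y)/\Q)$ and $\GG(\mathbb F_2(x,y)/\mathbb F_2)$ are both countably infinite lines. So they are isomorphic, and every permutation of their points is an automorphism.

For embeddings, let $\chr L=0$ and $\trd_KL\geq3$. Let $B$ be a transcendence basis of $L$ over $K$, and let $T_b$ $(b\in B)$ be indeterminates over $L$. Ingleton's linearization by differentials \cite{In} gives a rank-preserving map
\[\GG(L/K)\longrightarrow\GG\bigl(L(T_b\colon b\in B)/L\bigr),\qquad\cl x\longmapsto\Bigl\langle\sum_{b\in B}\frac{\partial x}{\partial b}\,T_b\Bigr\rangle.\]
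The image consists of points generated by linear forms, so any two coplanar lines are sent into lines that meet. A map induced by a field embedding would keep the two coplanar lines of Lemma \ref{lem:skew} disjoint. Hence this map is not induced by a field embedding.

\begin{thebibliography}{EH2}

\bibitem[BT]{BT} F. Bogomolov and Y. Tschinkel, \emph{Introduction to birational anabelian geometry}, arXiv:1011.0883.

\bibitem[BY]{BY} T. Boege and G. Yashfe, \emph{Recognition of algebraic matroids is undecidable}, arXiv:2607.14907.

\bibitem[CP]{CP} A. Cadoret and A. Pirutka, \emph{Reconstructing function fields from Milnor K-theory}, arXiv:1808.04944.

\bibitem[EH1]{EH1} D. M. Evans and E. Hrushovski, \emph{Projective planes in algebraically closed fields}, Proc. London Math. Soc. (3) \textbf{62} (1991), 1--24.

\bibitem[EH2]{EH2} D. M. Evans and E. Hrushovski, \emph{The automorphism group of the combinatorial geometry of an algebraically closed field}, J. London Math. Soc. (2) \textbf{52} (1995), 209--225.

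\bibitem[Gi]{Gi} J. Gismatullin, \emph{Combinatorial geometries of field extensions}, Bull. London Math. Soc. \textbf{40} (2008), 789--800; arXiv:0903.1338.

\bibitem[In]{In} A. W. Ingleton, \emph{Representation of matroids}, in: Combinatorial Mathematics and its Applications (Oxford, 1969), Academic Press, 1971, 149--167.

\bibitem[Ma]{Ma} D. Marker, \emph{Model Theory: An Introduction}, Graduate Texts in Mathematics 217, Springer, 2002.

\bibitem[To]{To} A. Topaz, \emph{Algebraic dependence and Milnor K-theory}, arXiv:2211.14665.

\end{thebibliography}

\end{document}
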